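\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\frakp{{\mathfrak p}}
\def\Nm{{\rm N}}
\def\one{{\mathbf 1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Li}{Li}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Almost prime orders of abelian varieties]
{Almost prime values of the order of elliptic curves and of arbitrary abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Wu showed under the GRH that a non-CM elliptic curve over $\Q$ with no congruence obstruction has $\gg x/(\log x)^2$ reductions at primes $p\le x$ whose order has at most $8$ prime factors. We extend their theorem to every abelian variety $A$ over every number field, with no condition on its torsion, endomorphisms or Galois image. Under the GRH, there is an integer $t$ such that $|A(\F_\frakp)|/t$ is infinitely often an integer with at most $4g^2+O(\log 2g)$ prime factors, where $g=\dim A$. The previous bound in higher dimension, due to Bloom, was $9g^3+g$ and required an open image in $\GSp_{2g}$. In that case we also obtain $4g^2+1$ distinct prime factors. For non-CM elliptic curves and every $r\ge5$, we find $\gg x(\log\log x)^{r-5}/(\log x)^2$ orders with at most $r$ prime factors, so that the lower bound of David and Wu is multiplied by $(\log\log x)^3$. We also give versions under any zero-free half-plane.
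\end{abstract}
\maketitle

\section{Introduction}

Write $P_r$ for a positive integer with at most $r$ prime factors, counted with multiplicity. Chen \cite{Chen} approached the twin prime conjecture by proving that $p+2=P_2$ for $\gg x/(\log x)^2$ primes $p\le x$. Koblitz \cite{Ko} posed the corresponding problem in which $p+2$ is replaced by the number of points modulo $p$ of an elliptic curve $E/\Q$. In the form given to it by Zywina \cite{Zy}, his conjecture concerns a curve over a number field $K$ and an integer $t\ge1$, and predicts that
$$
\big|\big\{\Nm\frakp\le x: |E(\F_\frakp)|/t\ \text{is prime}\big\}\big|
\sim C_{E,t}\frac{x}{(\log x)^2}.
$$
The constant $C_{E,t}$ vanishes when there is a congruence obstruction; see \cite{LMR} for a recent study of these.

For CM curves over $\Q$, the analogue of Chen's theorem goes back to Iwaniec and Jim\'enez Urroz \cite{IU}. For non-CM curves, the results rest on the \emph{$\theta$-hypothesis}, which says that no Dedekind zeta function vanishes in $\Re s>\theta$. We call the case $\theta=1/2$ the GRH. Under the GRH, Miri and Murty \cite{MM} obtained $P_{16}$, and Steuding and Weng \cite{SW} obtained $P_9$. David and Wu \cite{DW} then proved, for a non-CM curve $E/\Q$ with no rational torsion in its isogeny class, that
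\begin{equation}\label{DW}
\big|\big\{p\le x: |E(\F_p)|=P_r\big\}\big|\ge\frac{1.323}{1-\theta}\,\frac{C_{E,1}x}{(\log x)^2},
\qquad r=\bigg[\frac{18+2\theta}{5(1-\theta)}\bigg]+1,
\end{equation}
which gives $P_8$ under the GRH.

Call an abelian variety of dimension $g$ \emph{generic} if it is principally polarized and its adelic Galois image is open in $\GSp_{2g}(\widehat\Z)$. By Serre's theorem \cite{Se72}, the generic elliptic curves are those without CM. Bloom \cite{Bl} extended \eqref{DW} to generic varieties over $\Q$, with
\begin{equation}\label{Bloom}
r=\bigg\lceil\frac{9g^3+g}{2(1-\theta)}-\frac13\bigg\rceil .
\end{equation}

Our main result removes all the hypotheses on the variety, and its bound is quadratic in $g$. Let $\kappa$ be the number of isogeny classes of simple factors of $A_{\overline K}$. Let $e$ be the reduced degree of $\End(A_{\overline K})\otimes\Q$, that is, the largest dimension of a commutative semisimple subalgebra. Then $1\le\kappa\le e\le2g$, and $\kappa=e=1$ when $\End(A_{\overline K})=\Z$. Throughout, $\ell$ is a rational prime and $\frakp$ is a prime of good reduction. The constant $C_{A,t}$ is defined in Section \ref{koblitz}.

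\begin{theorem}\label{main}
Let $A$ be any abelian variety of dimension $g\ge1$ over a number field $K$. Assume the $\theta$-hypothesis for some $1/2\le\theta<1$. Then there is an integer $t\ge1$ such that
$$
\big|\big\{\Nm\frakp\le x: |A(\F_\frakp)|=tP_r\big\}\big|\gg_{A,\theta}\frac{x}{(\log x)^{\kappa+1}}
$$
for $x\ge x_0(A,\theta)$, where
\begin{equation}\label{defr}
r=\bigg[\frac{g(2g+1-e)}{1-\theta}+4e\log\frac{880g^4}{1-\theta}\bigg]+1 .
\end{equation}
If $A$ is generic, this holds for every $t$ with $C_{A,t}>0$, with constants depending also on $t$.
\end{theorem}

For $\theta=1/2$, the expression in brackets equals
$$
4g^2+4\log(1760g^4)+(e-1)\{4\log(1760g^4)-2g\}.
$$
Since $e\le 2g$, the last term is bounded above by an absolute constant. This gives the following.

\begin{corollary}\label{cor}
Assume the GRH. For every abelian variety $A$ of dimension $g$ over a number field, there is an integer $t$ such that $|A(\F_\frakp)|=tP_r$ for infinitely many $\frakp$, where
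$$r\le 4g^2+16\log g+O(1)$$
and the implied constant is absolute.
\end{corollary}

For generic varieties we can give bounds that are good in small dimension, and also increase the order of magnitude of the count. Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity.

\begin{theorem}\label{generic}
Let $A$ be a generic abelian variety of dimension $g$ over a number field, let $C_{A,t}>0$, and let $k\ge0$ be an integer. Assume the $\theta$-hypothesis. For $x\ge x_0(A,t,k,\theta)$, each of the properties below holds for at least
$$
\frac{g}{20(1-\theta)}\,\frac{C_{A,t}\,x}{(\log x)^2}\,\frac{(\log\log x)^k}{k!}
$$
primes $\frakp$ such that $\Nm\frakp\le x$ and $t$ divides $|A(\F_\frakp)|$:
\begin{itemize}
\item[(i)] $\omega(|A(\F_\frakp)|/t)\le \big[2g^2/(1-\theta)+\tfrac43\big]+k$;
\item[(ii)] $\Omega(|A(\F_\frakp)|/t)\le \big[g(4g-1)/(1-\theta)+\tfrac23\big]+k$;
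\item[(iii)] $\Omega(|A(\F_\frakp)|/t)\le 5+k$, provided that $g=1$ and $\theta=1/2$.
\end{itemize}
\end{theorem}

Part (ii) improves \eqref{DW} and \eqref{Bloom} for all $g$ and $\theta$. Under the GRH and with $k=0$, the bounds in (i) and (ii) are $4g^2+1$ and $8g^2-2g$. For abelian surfaces they are $17$ and $28$, where \eqref{Bloom} gives $74$. In the setting of \eqref{DW}, part (iii) gives under the GRH
$$
\big|\big\{p\le x: |E(\F_p)|=P_8\big\}\big|\ge\frac{C_{E,1}}{60}\,\frac{x(\log\log x)^3}{(\log x)^2}.
$$

The same sieve bounds the number of prime values. The constant $4g/(1-\theta)$ below replaces $5/(1-\theta)$ in \cite{DW}, where $g=1$, and $(2g^2+3g+6)/(1-\theta)$ in \cite{Bl}.

\begin{theorem}\label{upper}
Under the hypotheses of Theorem \ref{generic}, as $x\to\infty$,
$$
\big|\big\{\Nm\frakp\le x: |A(\F_\frakp)|/t\ \text{\rm is prime}\big\}\big|
\le\bigg(\frac{4g}{1-\theta}+o(1)\bigg)\frac{C_{A,t}\,x}{(\log x)^2}.
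$$
\end{theorem}

The status of the $\theta$-hypothesis has changed recently. Following OpenAI's work \cite{OA} on $\Q(\sqrt{-3})$, Liu \cite{Liu1} has announced a fixed zero-free half-plane for all Dedekind zeta functions. A proof of the full GRH for these functions is proposed in \cite[Theorem 1.1]{Liu2}, where other announcements are also discussed. We have not verified these preprints, and so we keep the hypothesis in our statements. Granting \cite{Liu2}, all our results hold unconditionally with $\theta=1/2$.

The proofs avoid asking for the exact number of $\frakp$ for which a large prime $\ell$ divides $|A(\F_\frakp)|$. We majorize this condition by counting torsion points fixed by Frobenius, which involves only fields of degree $O(\ell^{2g})$. For a general $A$, the count of all fixed points can have far too large a mean. We therefore count only weight vectors of the monodromy group, with some corrections, and use Pink's theorem that the weights are minuscule.

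The idea of replacing a characteristic function by a class function of small Fourier norm is due to Bella\"iche \cite{Be}, and the norm of Section \ref{CDT} is a variant of his Littlewood norm. For $g=1$, the level $x^{1/4}$ and Theorem \ref{upper} are close to his work, and we claim no priority for them. The treatment of the exceptional primes follows \cite{Zy, DW}, and the logarithmic weights are Richert's \cite[Chapter 9]{HR}.

These results fall short of Koblitz's conjecture, and we have not been able to reach $P_4$ for a non-CM elliptic curve. Under the GRH our level of distribution is $x^{1/(4g)-\varepsilon}$, for integers of size $x^g$. In view of the parity phenomenon, going below $4g^2+1$ for generic $A$ seems to need further arithmetic information.

\section{Koblitz's Conjecture and Galois representations}\label{koblitz}

Put $n_\frakp=|A(\F_\frakp)|$, $L_q=K(A[q])$ and $G(q)=\Gal(L_q/K)\subset\GL_{2g}(\Z/q\Z)$. Let $\sigma_\frakp$ be a Frobenius element at $\frakp$. If $\frakp\nmid\ell$, the $\ell$-primary part of $A(\F_\frakp)$ is the group of fixed points of $\sigma_\frakp$ on $A[\ell^\infty]$. Moreover
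$$
n_\frakp=\det(1-\sigma_\frakp\mid T_\ell A)\asymp_g(\Nm\frakp)^g .
$$
We denote by $\langle\varphi\rangle$ the mean of a function $\varphi$ on $G(q)$. Let $\one_d$ be the characteristic function of the condition $d\mid\det(1-\sigma)$ on $G(d)$, and put $\rho(d)=\langle\one_d\rangle$.

Let $M$ be square-free and divisible by every prime factor of $t$. We write $\one_{t,M}$ for the characteristic function of the condition $(\det(1-\sigma),tM)=t$ on $G(tM)$. For $\frakp\nmid M$, it takes the value $1$ at $\sigma_\frakp$ exactly when $n_\frakp/t$ is an integer prime to $M$.

Suppose that $A$ is generic. We can choose $M$ as above, and even, so that the adelic image is the product of $\prod_{\ell\nmid M}\GSp_{2g}(\Z_\ell)$ and a subgroup of $\prod_{\ell\mid M}\GSp_{2g}(\Z_\ell)$. We set
\begin{equation}\label{defC}
C_{A,t}:=\frac{\langle\one_{t,M}\rangle}{\prod_{\ell\mid M}(1-1/\ell)}\prod_{\ell\nmid M}\frac{1-\rho(\ell)}{1-1/\ell}.
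\end{equation}
The infinite product converges to a positive number by Lemma \ref{lines} below, and $C_{A,t}$ is unchanged when $M$ is enlarged. This is the constant of \cite{Zy} when $g=1$, and that of \cite{DW, Bl} when $K=\Q$ and $t=1$.

For arbitrary $A$ we use the following known results.

\begin{theorem}\label{known}
After replacing $K$ by a finite extension, $A$ is semistable, all its endomorphisms are defined over $K$, and the following statements hold. Here $\Gamma_\ell$ is the image of $\Gal(\overline K/K)$ in $\GL(T_\ell A)$, and $\mathcal G_\ell$ is its Zariski closure over $\Z_\ell$.
\begin{itemize}
\item[(a)] The adelic image is $\prod_\ell\Gamma_\ell$.
\item[(b)] The representation $T_\ell A\otimes\Q_\ell$ is semisimple, with commutant $\End(A)\otimes\Q_\ell$.
\item[(c)] For large $\ell$, the group scheme $\mathcal G_\ell$ is reductive with connected fibres and contains the scalars. The index $[\mathcal G_\ell(\Z_\ell):\Gamma_\ell]$ is bounded independently of $\ell$.
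\item[(d)] The character lattice of a maximal torus of $\mathcal G_{\ell,\overline\Q_\ell}$, together with the weights of $T_\ell A$, is independent of $\ell$ up to isomorphism.
\item[(e)] Every irreducible constituent of $T_\ell A\otimes\overline\Q_\ell$ is minuscule. That is, its weights have multiplicity one, form one orbit of the Weyl group, and pair with each coroot to $0$ or $\pm1$.
\end{itemize}
\end{theorem}

Part (a) is due to Serre \cite{Se13} and part (b) to Faltings \cite{Fa}. Part (c) is due to Bogomolov \cite{Bo}, Serre \cite{SeIV} and Wintenberger \cite{Wi}; see also \cite{Zy2}. For (d) see \cite[no.~133]{SeIV}, and for (e) see Pink \cite[Corollary 5.11]{Pi}. All the statements other than (a) persist under finite extension, so the extension needed for (a) is made last.

\section{Chebotarev Density Theorem}\label{CDT}

\begin{hypothesis}[$\theta$-hypothesis]
We have $1/2\le\theta<1$, and for every number field $F$ the function $\zeta_F(s)$ has no zero with $\Re s>\theta$.
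\end{hypothesis}

We assume this from now on. Implied constants may depend on $A$, $K$, $t$, $k$ and $\theta$, and $x$ is large. Let $\Pi$ be the set of primes of $K$ of degree one with $x/2<\Nm\frakp\le x$, and put
$$X:=\Li(x)-\Li(x/2)\sim\frac{x}{2\log x}.$$

For a class function $\varphi$ on a finite group $G$, define
$$
\|\varphi\|:=\inf\Big\{\sum_j|c_j|\,[G:H_j]\ :\ \varphi=\sum_jc_j\Ind_{H_j}^G\chi_j\Big\},
$$
where the $\chi_j$ are characters of degree one of subgroups $H_j$. This is subadditive, and it does not increase when $\varphi$ is inflated to a group having $G$ as a quotient. Functions on different groups $G(q)$ are multiplied after inflation to a common one.

\begin{lemma}\label{norm}
We have $\|\varphi\psi\|\le\|\varphi\|\,\|\psi\|$ and $\|\varphi\|\le|G|\max|\varphi|$. In particular $\|\one_d\|\le d^{4g^2}$.
\end{lemma}

\begin{proof}
By Mackey's formula, $\Ind_H^G\chi\cdot\Ind_{H'}^G\chi'$ is a sum of characters induced from characters of degree one. Their degrees add up to $[G:H][G:H']$, which proves the first inequality.

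Let $C$ be the conjugacy class of $\sigma$, and let $H$ be generated by $\sigma$. The characteristic function of $C$ is
$$\frac{|C|}{|G|}\sum_{\chi\in\widehat H}\overline{\chi(\sigma)}\Ind_H^G\chi,$$
so its norm is at most $|C|$. Summing over the classes gives the second inequality.
\end{proof}

\begin{theorem}\label{cheb}
Let $q\le x^2$ have no prime factor greater than $x/2$. For every class function $\varphi$ on $G(q)$,
$$
\sum_{\frakp\in\Pi}\varphi(\sigma_\frakp)=\langle\varphi\rangle X+O\big(\|\varphi\|\,x^\theta(\log x)^3\big).
$$
\end{theorem}

\begin{proof}
It suffices to treat $\varphi=\Ind_H^{G(q)}\chi$. Then $\langle\varphi\rangle$ is $1$ if $\chi$ is trivial and $0$ otherwise. Let $F=L_q^H$, of degree $n_F\ll[G(q):H]$ and absolute discriminant $d_F$. View $\chi$ as a primitive Hecke character of $F$, of conductor $\mathfrak f$ and order $j$, and let $F'/F$ be the corresponding cyclic extension. The factorization $\zeta_{F'}(s)=\prod_{a\bmod j}L(s,\chi^a)$ into primitive $L$-functions shows that $L(s,\chi)\ne0$ for $\Re s>\theta$.

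By the discriminant bounds of \cite[Section 1]{Se81}, the logarithm of the root discriminant of $L_q$ is $O(\log x)$. The same then holds for $F'$. The characters $\chi^a$ with $(a,j)=1$ all have conductor $\mathfrak f$, and there are $\gg j/\log x$ of them. Hence the conductor-discriminant formula gives $\log(d_F\Nm\mathfrak f)\ll n_F(\log x)^2$.

The explicit formula and the usual count of zeros give, uniformly in $F$, $\chi$ and $y\ge2$,
$$
\sum_{\Nm\mathfrak a\le y}\Lambda(\mathfrak a)\chi(\mathfrak a)
=\langle\varphi\rangle y+O\big(y^\theta(\log y)\log(d_F\Nm\mathfrak f\,y^{n_F})\big).
$$
See \cite{LO} or \cite[Theorem 5.15]{IK} for $\theta=1/2$. For general $\theta$, the only change is that a zero $\beta+i\gamma$ satisfies $y^\beta\le y^\theta$, as in \cite[Section 3]{DW}.

The ideals whose norm is not prime contribute $O(n_Fy^{1/2}\log y)$. The rational primes in $(x/2,x]$ are unramified in $L_q$. For $\frakp\in\Pi$, the value $\varphi(\sigma_\frakp)$ is the sum of $\chi(\mathfrak P)$ over the primes $\mathfrak P\mid\frakp$ of $F$ of degree one. The theorem follows by partial summation.
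\end{proof}

All our majorants come from the following construction.

\begin{lemma}\label{perm}
Let $G$ act on a finite set $Y$, let $\emptyset\ne Y_0\subset Y$, and put
$$
\varphi_{Y_0}(\sigma):=\frac{|\{y\in GY_0:\sigma y=y\}|}{|Y_0|}.
$$
Then $\|\varphi_{Y_0}\|\le|Y|/|Y_0|$, and $\varphi_{Y_0}(\sigma)\ge1$ if a conjugate of $\sigma$ fixes $Y_0$ pointwise. If some subgroup of $G$ preserves $Y_0$, and all its orbits in $Y_0$ have at least $b$ elements, then $\langle\varphi_{Y_0}\rangle\le1/b$.
\end{lemma}

\begin{proof}
The numerator is a sum of characters $\Ind_H^G1$, one for each orbit of $G$ in $GY_0$. Their degrees add up to at most $|Y|$, and each has mean $1$. Under the last hypothesis, at most $|Y_0|/b$ orbits of $G$ meet $Y_0$. The lower bound for $\varphi_{Y_0}(\sigma)$ is immediate.
\end{proof}

We first treat the generic case. For $q=\ell$ or $\ell^2$, let $\nu_q(\sigma)$ be the number of cyclic subgroups of order $q$ in $A[q]$ that $\sigma$ fixes pointwise. Let $\eta_\ell(\sigma)$ be $\ell$ times the number of planes in $A[\ell]$ that $\sigma$ fixes pointwise.

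\begin{lemma}\label{lines}
Let $A$ be generic and let $\ell\nmid M$. Then $0\le\nu_\ell-\one_\ell\le\eta_\ell$, and
\begin{align*}
\langle\nu_\ell\rangle&=\frac1{\ell-1},&\langle\nu_{\ell^2}\rangle&=\frac1{\ell^2-\ell},&\langle\eta_\ell\rangle&\ll\ell^{-3},\\
\|\nu_\ell\|&\le2\ell^{2g-1},&\|\nu_{\ell^2}\|&\le2\ell^{4g-2},&\|\eta_\ell\|&\ll\ell^{4g-3}.
\end{align*}
If $\frakp\nmid\ell$ and $\ell^2\mid n_\frakp$, then $(\nu_{\ell^2}+\eta_\ell)(\sigma_\frakp)\ge1$.
\end{lemma}

\begin{proof}
Let $j$ be the dimension of the fixed space of $\sigma$ in $A[\ell]$. If $j\le1$ then $\nu_\ell=\one_\ell$. If $j\ge2$ then $\nu_\ell-\one_\ell=\ell(\ell^{j-1}-1)/(\ell-1)$. This is $\ell$ times the number of planes of the fixed space through a given line, so it is at most $\eta_\ell$.

The functions $(\ell-1)\nu_\ell$, $(\ell^2-\ell)\nu_{\ell^2}$ and $|\GL_2(\F_\ell)|\eta_\ell/\ell$ are permutation characters. The underlying sets consist of the points of order $\ell$, the points of order $\ell^2$, and the linearly independent pairs in $A[\ell]$. The first two actions are transitive. By Witt's theorem the third has at most two orbits, according as the Weil pairing of the pair is trivial or not. The means and norms now follow as in Lemma \ref{perm}.

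Finally, an abelian group of order divisible by $\ell^2$ contains $\Z/\ell^2\Z$ or $(\Z/\ell\Z)^2$.
\end{proof}

\section{Majorants for an arbitrary abelian variety}\label{majorants}

In this section $K$ is as in Theorem \ref{known}, and $\ell$ is large in terms of $A$. Then
$$
\End(A)\otimes\Z_\ell\simeq\prod_i{\rm M}_{m_i}(R_i),\qquad T_\ell A\simeq\bigoplus_i\mathcal T_i^{\,m_i}.
$$
Here $i$ runs over the primes above $\ell$ of the centre of $\End(A)\otimes\Q$, which is a product of $\kappa$ number fields. The ring $R_i$ is unramified of degree $f_i$ over $\Z_\ell$, with residue field $k_i$. The Galois module $\mathcal T_i$ is free over $R_i$, of rank $n_i\ge1$. We have $\sum m_if_i=e$ and $\sum m_if_in_i=2g$. Putting $h_i=f_i(n_i-1)$, we get
\begin{equation}\label{hsum}
\sum_im_ih_i=h:=2g-e.
\end{equation}
Let $v_i(\sigma)$ be the $\ell$-adic valuation of $\det_{\Z_\ell}(1-\sigma\mid\mathcal T_i)$. For $\frakp\nmid\ell$, the exponent of $\ell$ in $n_\frakp$ is $\sum_im_iv_i(\sigma_\frakp)$.

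\begin{theorem}\label{maj}
{\rm (i)} For each $i$ there is a class function $\alpha_i\ge0$ on $G(\ell)$ such that $\alpha_i(\sigma)\ge1$ whenever $v_i(\sigma)\ge1$, and
$$
\|\alpha_i\|\ll\ell^{h_i},\qquad
\langle\alpha_i\rangle\le\begin{cases}1/\ell+O(\ell^{-2})&\text{if }f_i=1,\\ O(\ell^{-2})&\text{if }f_i\ge2.\end{cases}
$$

{\rm (ii)} If $f_i=1$, there is a class function $\beta_i\ge0$ on $G(\ell^2)$ such that $\beta_i(\sigma)\ge1$ whenever $v_i(\sigma)\ge2$, and
$$
\|\beta_i\|\ll\ell^{2h_i},\qquad\langle\beta_i\rangle\ll\ell^{-2}.
$$
\end{theorem}

We need three lemmas. The standard facts on reductive groups over finite fields used in them can be found in \cite{MT}.

Fix $i$ and put $V=\mathcal T_i/\ell\mathcal T_i$. Let $\mathbf G$ be the special fibre of $\mathcal G_\ell$. It acts $k_i$-linearly on $V$. Since $\mathcal G_\ell$ is smooth, $G(\ell)$ has bounded index in $\mathbf G(\F_\ell)$. By a \emph{rational torus} we mean a maximal torus $\mathbf T$ of $\mathbf G$ defined over $\F_\ell$, and we write $\Delta_{\mathbf T}=\mathbf T(\F_\ell)\cap G(\ell)$. A subspace is called $\mathbf T$-stable if it is stable under the algebraic group $\mathbf T$.

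By Theorem \ref{known}(b), $\mathcal T_i\otimes_{\Z_\ell}\overline\Q_\ell$ is a sum of $f_i$ pairwise non-isomorphic irreducible representations. By (e), their sets of weights are disjoint Weyl orbits. The two fibres of $\mathcal G_\ell$ have the same root datum, and the same weights on $\mathcal T_i$. Hence \emph{the weights of $V\otimes_{\F_\ell}\overline\F_\ell$ have multiplicity one, and they form a single Weyl orbit if $f_i=1$.}

In particular, each rational torus has at most $2^{2g}$ stable subspaces in $V$. The number of $\mathbf G(\F_\ell)$-conjugacy classes of rational tori is at most the order of the Weyl group. Consequently, \emph{up to conjugation by $G(\ell)$, there are $O(1)$ choices of a rational torus together with one or two stable subspaces of $V$.}

\begin{lemma}\label{torus}
Let $\mathbf T$ be a rational torus, and let $W\subset V$ be $\mathbf T$-stable with $\dim_{\F_\ell}W\ge2$. Then the image of $\Delta_{\mathbf T}$ in $\GL(W)$ has order $\gg\ell^2$.
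\end{lemma}

\begin{proof}
There are two distinct weights in $W\otimes_{\F_\ell}\overline\F_\ell$. Both restrict to the identity character on the scalars, so they are linearly independent. The kernel of $\mathbf T\to\GL_W$ therefore has dimension at most $\dim\mathbf T-2$. It is the common kernel of a set of weights, so it has $O(1)$ components by Theorem \ref{known}(d).

A torus of dimension $a$ over $\F_\ell$ has between $(\ell-1)^a$ and $(\ell+1)^a$ rational points. Thus the kernel has $O(\ell^{\dim\mathbf T-2})$ rational points, whereas $|\Delta_{\mathbf T}|\gg\ell^{\dim\mathbf T}$.
\end{proof}

\begin{lemma}\label{transitive}
Let $f_i=1$. The non-zero vectors of $V$ that span a line stable under some rational torus all lie in one orbit of $G(\ell)$.
\end{lemma}

\begin{proof}
Suppose first that $n_i\ge2$. Let $\mathbf S$ be the simply connected cover of the derived group of $\mathbf G$. Let $\mathcal Y\subset V\otimes\overline\F_\ell$ be the set of non-zero weight vectors of all maximal tori. Maximal tori are conjugate and the Weyl group is transitive on the weights, so $\mathbf S(\overline\F_\ell)$ is transitive on the lines spanned by these vectors. One of them is a highest weight line, of weight $\lambda$ say. Its stabilizer $\mathbf P\subset\mathbf S$ is parabolic, and hence connected.

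Since $n_i\ge2$, some coroot pairs with $\lambda$ to $1$. This coroot is a section of $\lambda:\mathbf P\to\mathbb G_m$. It follows that $\mathbf S(\overline\F_\ell)$ is transitive on $\mathcal Y$, and that the stabilizer $\ker(\lambda|_{\mathbf P})$ of a vector is connected. By Lang's theorem, $\mathbf S(\F_\ell)$ is transitive on $\mathcal Y\cap V$.

The group $\mathbf S(\F_\ell)$ is generated by elements of $\ell$-power order. These act trivially on the set $\mathbf G(\F_\ell)/G(\ell)$, which has fewer than $\ell$ elements. So the image of $\mathbf S(\F_\ell)$ lies in $G(\ell)$, and the lemma holds in this case.

Now let $n_i=1$. The Galois group acts on $V$ by a character $\psi$, and we must show that $\psi$ maps onto $\F_\ell^\times$. Its order is $\gg\ell$, because $G(\ell)$ contains a subgroup of bounded index of the scalars. So for large $\ell$ its order exceeds the narrow class number of $K$, and $\psi$ ramifies at some finite place. This place divides $\ell$, because inertia acts unipotently at the other places, by semistability. There $A$ has good reduction and $K$ is unramified. By \cite[Corollaire 3.4.4]{Ra}, the restriction of $\psi$ to inertia is trivial or is the cyclotomic character. It is therefore the cyclotomic character, which is surjective.
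\end{proof}

\begin{lemma}\label{flag}
Let $\sigma\in G(\ell)$ have Jordan decomposition $\sigma=su$, and suppose that the fixed space $V^s$ is non-zero. There are a rational torus $\mathbf T$ containing $s$, and a minimal non-zero $\mathbf T$-stable $k_i$-subspace $W\subset V^s$, such that $\sigma$ is trivial on $W$.

If moreover $f_i=1$ and $W\ne V^s$, there is a $\mathbf T$-stable subspace $W'\supset W$ such that $W'/W$ is irreducible under $\mathbf T$, and $\sigma$ preserves $W'$ and is trivial on $W'/W$.
\end{lemma}

\begin{proof}
The identity component $\mathbf Z$ of the centralizer of $s$ is reductive and defined over $\F_\ell$. It contains $s$ and $u$, and it preserves $V^s$. The Sylow $\ell$-subgroups of $\mathbf Z(\F_\ell)$ are the groups of rational points of the unipotent radicals of its rational Borel subgroups. So there is a rational Borel subgroup $\mathbf B=\mathbf T\mathbf U$ of $\mathbf Z$ with $u\in\mathbf U$, where $\mathbf T$ is a rational torus. As $s$ is central in $\mathbf Z$, it lies in $\mathbf T$.

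Take $W\subset W'$ to be the first terms of a composition series of $V^s$, viewed as a representation of $\mathbf B$ over $k_i$. The normal unipotent subgroup $\mathbf U$ is trivial on each composition factor. So each factor is irreducible under $\mathbf T$ and is fixed pointwise by $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maj}]
(i) Consider the subspaces $W$ that are minimal non-zero $\mathbf T$-stable $k_i$-subspaces for some rational torus $\mathbf T$. Apply Lemma \ref{perm} with $Y=V$ and $Y_0=W\setminus\{0\}$. This produces $O(1)$ distinct functions, each of norm at most $|V|/(|k_i|-1)\ll\ell^{h_i}$. Let $\alpha_i$ be their sum, each distinct function being taken once. By Lemma \ref{flag}, $\alpha_i(\sigma)\ge1$ whenever $v_i(\sigma)\ge1$.

An element of $\Delta_{\mathbf T}$ that fixes a non-zero vector of $W$ is trivial on $W$, since its fixed space is a $\mathbf T$-stable $k_i$-subspace. Hence, if $\dim_{\F_\ell}W\ge2$, Lemmas \ref{perm} and \ref{torus} show that the corresponding function has mean $O(\ell^{-2})$.

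If $\dim_{\F_\ell}W=1$, then $f_i=1$. By Lemma \ref{transitive}, all such $W$ give the same function, and its mean is $1/(\ell-1)$. This proves (i).

(ii) Let $\sigma\in G(\ell^2)$ satisfy $v_i(\sigma)\ge2$. Apply Lemma \ref{flag} to its image $su\in G(\ell)$. We distinguish three cases. In each we find $O(1)$ functions with the required norm and mean, one of which is at least $1$ at $\sigma$. Then $\beta_i$ is the sum of all these functions.

\emph{Case 1: $\dim W\ge2$.} The functions of mean $O(\ell^{-2})$ from (i) suffice.

\emph{Case 2: $\dim W=1$ and $\dim V^s\ge2$.} Let $Y$ be the set of pairs $(w,w')$ with $0\ne w\in V$ and $w'\in V/\F_\ell w$. Let
$$Y_0=(W\setminus\{0\})\times((W'/W)\setminus\{0\}).$$
Then $\sigma$ fixes $Y_0$ pointwise, and $|Y|/|Y_0|\ll\ell^{2n_i-3}\le\ell^{2h_i}$. An element of $\Delta_{\mathbf T}$ that fixes a point of $Y_0$ is trivial on $W$ and on $W'/W$. Being semisimple, it is trivial on $W'$. Hence $\langle\varphi_{Y_0}\rangle\ll\ell^{-2}$ by Lemma \ref{torus}. There are $O(1)$ such sets $Y_0$ up to conjugation.

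\emph{Case 3: $\dim V^s=1$.} Let $\tilde s$ be the prime-to-$\ell$ part of $\sigma$ in the finite group $G(\ell^2)$. It reduces to $s$. Averaging over the powers of $\tilde s$ gives a $\sigma$-stable decomposition
$$\mathcal T_i/\ell^2\mathcal T_i=\mathcal L\oplus\mathcal L',$$
where $\mathcal L$ is the fixed module of $\tilde s$ and is free of rank one. The map $1-\sigma$ is invertible on $\mathcal L'$. Since $v_i(\sigma)\ge2$, it follows that $\sigma$ is trivial on $\mathcal L$.

We claim that there are $O(1)$ possibilities for $\mathcal L$ up to the action of $G(\ell^2)$. We have $s\in\Delta_{\mathbf T}$, and may take $\mathbf T$ from a fixed list of $O(1)$ tori. The inverse image of $\Delta_{\mathbf T}$ in $G(\ell^2)$ has a normal $\ell$-subgroup with abelian quotient $\Delta_{\mathbf T}$, whose order is prime to $\ell$. Fix a complement $\widetilde\Delta_{\mathbf T}$ to this subgroup. By Hall's theorem, $\tilde s$ is conjugate to an element of $\widetilde\Delta_{\mathbf T}$. After this conjugation, $\mathcal L$ is an isotypic component of $\mathcal T_i/\ell^2\mathcal T_i$ under the abelian group $\widetilde\Delta_{\mathbf T}$. There are at most $n_i$ such components, which proves the claim.

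Now take $Y=\mathcal T_i/\ell^2\mathcal T_i$, and let $Y_0$ be the set of generators of $\mathcal L$. Then $|Y|/|Y_0|\le2\ell^{2h_i}$. By Theorem \ref{known}(c), $G(\ell^2)$ contains $\gg\ell^2$ scalars, and these act freely on $Y_0$. So $\langle\varphi_{Y_0}\rangle\ll\ell^{-2}$.
\end{proof}

\section{The fundamental lemma and proof of Theorem \ref{main}}

We use the fundamental lemma of the sieve in the following form. It is \cite[Lemma 6.8]{FI}, together with the inequality $2^{10}\exp(-13)<0.01$.

\begin{lemma}\label{FL}
Let $e\ge1$, let $\mathscr P$ be a set of primes, and let $P(z)$ be the product of its elements below $z$. Let $\rho$ be multiplicative, with $0\le\rho(\ell)<1$ on $\mathscr P$ and
\begin{equation}\label{dim}
\prod_{u\le\ell<v,\ \ell\in\mathscr P}(1-\rho(\ell))^{-1}\le2\Big(\frac{\log v}{\log u}\Big)^e\qquad(2\le u<v).
\end{equation}
Then there are numbers $\lambda_d^\pm$, with $|\lambda_d^\pm|\le1$ and supported on the divisors $d\le z^{22e}$ of $P(z)$, such that the characteristic function of $(n,P(z))=1$ lies between $\sum_{d\mid n}\lambda_d^-$ and $\sum_{d\mid n}\lambda_d^+$, and
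$$
\sum_d\lambda^-_d\rho(d)\ge0.99\,V(z),\qquad\sum_d\lambda^+_d\rho(d)\le1.01\,V(z),
$$
where $V(z)=\prod_{\ell\mid P(z)}(1-\rho(\ell))$.
\end{lemma}

We now prove Theorem \ref{main}. A prime of degree one of a finite extension of $K$ has the same residue field as the prime of $K$ below it, and boundedly many lie above a given prime. So we may assume that $K$ is as in Theorem \ref{known}.

Let $M$ be the product of the primes below a large constant, and let $\mathscr P=\{\ell:\ell\nmid M\}$. Choose any $\frakp_0\nmid M$, and let $t$ be the part of $n_{\frakp_0}$ composed of primes dividing $M$. Then $\delta_t:=\langle\one_{t,M}\rangle>0$.

If $A$ is generic, we make no extension of $K$, and take any $t$ with $C_{A,t}>0$, with $M$ large enough for \eqref{defC}. Section \ref{majorants} applies with $\mathcal G_\ell=\GSp_{2g}$, since semistability was used only when $n_i=1$. In both situations, the Galois images at $M$ and at the various $\ell\in\mathscr P$ are independent. So the mean of a product of functions at these different levels is the product of their means.

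Let $\kappa_\ell\le e$ be the number of $i$ with $f_i=1$. By Theorem \ref{maj}(i),
$$\rho(\ell)\le\kappa_\ell/\ell+O(\ell^{-2}).$$
Thus \eqref{dim} holds if the constant defining $M$ is large enough. Mertens' theorem in the $\kappa$ fields that form the centre of $\End(A)\otimes\Q$ gives $\sum_{\ell\mid P(z)}\kappa_\ell/\ell=\kappa\log\log z+O(1)$. Hence
\begin{equation}\label{Vlow}
V(z)\gg(\log z)^{-\kappa}.
\end{equation}

With $h=2g-e$, we choose
$$
\delta=\frac{1-\theta}{2g(h+1)},\quad
y=x^{(1-\theta)(1-\delta)/(h+1)},\quad
R=x^{(1-\theta)\delta/(10g^2)},\quad
z=R^{1/(22e)}.
$$
Then $\delta\le1/4$, $z<y$, and
\begin{equation}\label{ratio}
\log\frac{\log y}{\log z}\le B:=\log\frac{880g^4}{1-\theta}.
\end{equation}

For $z\le\ell<y$, let $J_\ell$ be the set of $i$ such that $f_i=1$ and $\ell^{2h_i+1}\le y^{h+1}$. Define
$$
a_\ell:=\sum_{i\in J_\ell}m_i\alpha_i,\qquad
b_\ell:=\sum_{i\in J_\ell}\beta_i+\sum_{i\notin J_\ell}\alpha_i .
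$$
Suppose that $b_\ell(\sigma_\frakp)<1$. Then $v_i(\sigma_\frakp)=0$ for $i\notin J_\ell$, and $v_i(\sigma_\frakp)\le1$ for $i\in J_\ell$. Therefore
\begin{equation}\label{expo}
b_\ell(\sigma_\frakp)<1\quad\Longrightarrow\quad{\rm ord}_\ell(n_\frakp)\le a_\ell(\sigma_\frakp).
\end{equation}

By Theorem \ref{maj} and \eqref{hsum}, we have $\|a_\ell\|+\|b_\ell\|\ll y^{h+1}/\ell$. If $f_i=1$ and $i\notin J_\ell$, then $2h_i>h$ and $\ell>y^{1/2}$. By \eqref{hsum}, there is at most one such $i$ for each $\ell$. Hence
$$
\sum_{z\le\ell<y}\langle b_\ell\rangle\le\sum_{y^{1/2}<\ell<y}\frac1\ell+o(1)=\log2+o(1).
$$
By \eqref{ratio}, we also have $\sum_{z\le\ell<y}\langle a_\ell\rangle\le eB+o(1)$.

Let $\mathscr S$ be the set of $\frakp\in\Pi$ for which $n_\frakp/t$ is an integer prime to $MP(z)$. Consider
$$
H:=\sum_{\frakp\in\mathscr S}\bigg\{1-\sum_{z\le\ell<y}\bigg(b_\ell(\sigma_\frakp)+\frac{a_\ell(\sigma_\frakp)}{4eB}\bigg)\bigg\}.
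$$
We use $\lambda^-$ for the term $1$, and $\lambda^+$ for the subtracted terms, which are non-negative. We then apply Theorem \ref{cheb} to the functions $\one_{t,M}\one_d$, $\one_{t,M}\one_da_\ell$ and $\one_{t,M}\one_db_\ell$. By Lemma \ref{norm}, the errors add up to
$$
\ll R^{4g^2+1}y^{h+1}x^\theta(\log x)^4\le x^{1-(1-\theta)\delta/2}(\log x)^4 .
$$
In view of \eqref{Vlow}, we obtain
$$
H\ge\big\{0.99-1.01(\log2+\tfrac14)+o(1)\big\}\,\delta_tXV(z)\gg\frac{x}{(\log x)^{\kappa+1}},
$$
since $1.01(\log2+\frac14)<0.96$.

Each term of $H$ is at most $1$, so at least $H$ primes $\frakp$ give a positive term. Let $\frakp$ be one of them. The integer $n_\frakp/t$ has no prime factor below $z$. By \eqref{expo}, it has fewer than $4eB$ prime factors in $[z,y)$, counted with multiplicity. The number of its remaining prime factors is at most
$$
\frac{\log n_\frakp}{\log y}\le\frac{g(h+1)}{1-\theta}+\frac1{2(1-\delta)}+o(1)<\frac{g(h+1)}{1-\theta}+1 .
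$$
Thus $\Omega(n_\frakp/t)\le r$, with $r$ as in \eqref{defr}. \qed

\section{Rosser's sieve and proof of Theorems \ref{generic} and \ref{upper}}

From now on $A$ is generic, $M$ is as in \eqref{defC}, and $\delta_t=\langle\one_{t,M}\rangle>0$. We want to run the linear sieve with $\nu_\ell$ in place of $\one_\ell$. Since $\nu_\ell$ can exceed $1$, the sieve inequalities need a correction. The next lemma shows that the correction involves only the least prime factor of each modulus.

Let $\mathscr P$ be a set of primes, let $P(z)$ be as before, and let $Y\ge z^2$. Rosser's set $\mathscr D^+$ consists of the divisors $d=\ell_1\cdots\ell_a$ of $P(z)$, with $\ell_1>\dots>\ell_a$, such that
$$\ell_1\cdots\ell_{j-1}\ell_j^3<Y\quad\text{for all odd }j\le a.$$
The set $\mathscr D^-$ is defined in the same way with even $j$. Let $\ell(d)$ be the least prime factor of $d>1$. From the definitions, for $1<d\in\mathscr D^\pm$ we have
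\begin{equation}\label{support}
d/\ell(d)\in\mathscr D^\pm\qquad\text{and}\qquad d\,\ell(d)<Y.
\end{equation}

\begin{lemma}\label{rosser}
For $\ell\mid P(z)$, let $\epsilon_\ell\in\{0,1\}$, $\nu^*_\ell\ge0$ and $|\nu^*_\ell-\epsilon_\ell|\le\eta^*_\ell$. Put $\nu^*_d=\prod_{\ell\mid d}\nu^*_\ell$ and
$$\mathscr E^\pm=\sum_{1<d\in\mathscr D^\pm}\nu^*_{d/\ell(d)}\,\eta^*_{\ell(d)}.$$
Then
$$
\sum_{d\in\mathscr D^-}\mu(d)\nu^*_d-\mathscr E^-\le\prod_{\ell\mid P(z)}(1-\epsilon_\ell)\le\sum_{d\in\mathscr D^+}\mu(d)\nu^*_d+\mathscr E^+ .
$$
\end{lemma}

\begin{proof}
Put $Q(v)=\prod_{\ell\mid P(v)}(1-\epsilon_\ell)\in\{0,1\}$ and $\ell(1)=z$. We have the identity $Q(v)=1-\sum_{\ell\mid P(v)}\epsilon_\ell Q(\ell)$. Take $v=\ell(d)$, multiply by $\mu(d)\nu^*_d$, and sum over $d\in\mathscr D=\mathscr D^\pm$. This gives
\begin{align*}
Q(z)=\sum_{d\in\mathscr D}\mu(d)\nu^*_d
&+\sum_{1<d\in\mathscr D}\mu(d)\nu^*_{d/\ell(d)}\big(\epsilon_{\ell(d)}-\nu^*_{\ell(d)}\big)Q(\ell(d))\\
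&+\sum_{d\in\mathscr D}\ \sum_{\substack{\ell\mid P(\ell(d))\\ d\ell\notin\mathscr D}}\mu(d\ell)\nu^*_d\,\epsilon_\ell\, Q(\ell).
\end{align*}
The second sum is at most $\mathscr E^\pm$ in absolute value. In the third, $\mu(d\ell)=-1$ for $\mathscr D^+$ and $\mu(d\ell)=1$ for $\mathscr D^-$.
\end{proof}

The main terms are given by the linear sieve \cite{Iw}, \cite[Chapters 11--12]{FI}. Let $\mathscr P$ consist of odd primes, and let $\rho^*$ be multiplicative with $0\le\rho^*(\ell)\le1/(\ell-1)$. Put $V^*(z)=\prod_{\ell\mid P(z)}(1-\rho^*(\ell))$ and $s=\log Y/\log z$. Then, uniformly for $2\le s\le5$ as $Y\to\infty$,
\begin{equation}\label{linear}
\begin{aligned}
\sum_{d\in\mathscr D^+}\mu(d)\rho^*(d)&\le\{F(s)+o(1)\}V^*(z),\\
\sum_{d\in\mathscr D^-}\mu(d)\rho^*(d)&\ge\{f(s)+o(1)\}V^*(z).
\end{aligned}
\end{equation}
Here $sF(s)=2{\rm e}^\gamma$ for $s\le3$, and $sf(s)=2{\rm e}^\gamma\log(s-1)$ for $2\le s\le4$. Beyond these ranges, $(sF(s))'=f(s-1)$ and $(sf(s))'=F(s-1)$. In particular, for $3\le s\le4$,
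\begin{equation}\label{values}
sF(s)\le2{\rm e}^\gamma\Big(1+\int_2^3\frac{\log(v-1)}{v}\,{\rm d}v\Big)\le\frac65\cdot2{\rm e}^\gamma,
\qquad 5f(5)\ge2{\rm e}^\gamma\log4 .
\end{equation}

Fix a small $\varepsilon>0$, and set
$$
D=x^{(1-\theta)(1-\varepsilon)/(2g)},\qquad z=D^{1/5},\qquad u_q=\frac{\log q}{\log D}.
$$
Let $\mathscr M$ be the set of products of $k$ distinct primes from the interval $\big((\log x)^5,x^{1/\log\log x}\big)$, with $\mathscr M=\{1\}$ if $k=0$. Uniformly for $m\in\mathscr M$, we have $m=x^{o(1)}$ and $\rho(m)\sim1/m$. By Mertens' theorem,
\begin{equation}\label{msum}
\sum_{m\in\mathscr M}\frac1m\sim\frac{(\log\log x)^k}{k!}.
\end{equation}

For $m\in\mathscr M$ we sieve by $\mathscr P=\{\ell:\ell\nmid Mm\}$. Let $\mathscr S_m(v)$ be the set of $\frakp\in\Pi$ for which $n_\frakp/t$ is an integer divisible by $m$ and prime to $MP(v)$. Put
$$
\Xi_m=\frac{2C_{A,t}X}{m\log D},\qquad
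c(u)=\begin{cases}6/5&\text{if }u<2/5,\\1&\text{if }u\ge2/5.\end{cases}
$$

\begin{lemma}\label{sieve}
Uniformly for $m\in\mathscr M$ and for primes $q$ with $z\le q<D^{1-\varepsilon}$, we have
\begin{align}
|\mathscr S_m(z)|&\ge\{\log4+o(1)\}\,\Xi_m,\label{S1}\\
|\{\frakp\in\mathscr S_m(z):q\mid n_\frakp\}|&\le\frac{c(u_q)+o(1)}{q(1-u_q)}\,\Xi_m,\label{S2}\\
|\mathscr S_m(D^{1/3})|&\le\{1+o(1)\}\,\Xi_m.\label{S3}
\end{align}
\end{lemma}

\begin{proof}
Let $z_0=(\log x)/(\log\log x)^{1/2}$. In Lemma \ref{rosser} we take $\epsilon_\ell=\one_\ell$ and
$$
(\nu^*_\ell,\eta^*_\ell)=\begin{cases}(\one_\ell,0)&\text{if }\ell\le z_0,\\(\nu_\ell,\eta_\ell)&\text{if }\ell>z_0.\end{cases}
$$
This is permitted by Lemma \ref{lines}. We multiply the resulting inequalities by $\one_{t,M}\one_m$. For \eqref{S1} and \eqref{S3} we use the level $Y=D$. For \eqref{S2} we multiply also by $\nu_q\ge\one_q$, use the level $Y=D/q$, and sieve only up to $\min(z,Y^{1/3})$. In each case we sum over $\frakp\in\Pi$ by means of Theorem \ref{cheb}. For \eqref{S1} and \eqref{S3}, put $q=1$ and $\nu_1=1$ in what follows.

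We first bound the errors from Theorem \ref{cheb}. Since $\prod_{\ell\le z_0}\ell=x^{o(1)}$, Lemmas \ref{norm} and \ref{lines} give
$$
\|\nu_d^*\|\le x^{o(1)}d^{2g-1},\qquad
\|\nu^*_{d/\ell(d)}\eta^*_{\ell(d)}\|\le x^{o(1)}(d\,\ell(d))^{2g-1}.
$$
By \eqref{support}, every function that occurs has norm at most $x^{o(1)}D^{2g-1}$, and there are $O(D/q)$ of them. The total error is at most $D^{2g}x^{\theta+o(1)}/q$, which is $o(\Xi_m/q)$.

Next we treat the correction terms. Put $\rho^*(d)=\langle\nu^*_d\rangle$, which is multiplicative by independence. Grouping the terms according to $\ell(d)$, we find
\begin{align*}
\langle\mathscr E^\pm\rangle
&\ll\sum_{z_0<\ell<D}\frac1{\ell^3}\prod_{\ell<\ell'<D}\Big(1+\frac1{\ell'-1}\Big)
\ll\sum_{\ell>z_0}\frac{\log x}{\ell^3\log\ell}\\
&\ll\frac{\log x}{(z_0\log z_0)^2}=o\Big(\frac1{\log x}\Big).
\end{align*}
So these terms also contribute $o(\Xi_m/q)$.

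There remains the main term
$$X\delta_t\,\rho(m)\langle\nu_q\rangle\sum_{d\in\mathscr D^\pm}\mu(d)\rho^*(d).$$
We have $\rho^*(\ell)=\rho(\ell)$ for $\ell\le z_0$, and $\rho^*(\ell)=\rho(\ell)+O(\ell^{-3})$ for larger $\ell$. Hence \eqref{defC} and Mertens' theorem give $\delta_tV^*(v)\sim C_{A,t}{\rm e}^{-\gamma}/\log v$ for $v\ge D^{\varepsilon/3}$. The three bounds now follow from \eqref{linear} and \eqref{values}, with $s=5$, $s=\max(3,5(1-u_q))$ and $s=3$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $w\ge0$ be a bounded piecewise continuous function on $[1/5,1]$ such that
\begin{equation}\label{Jw}
J(w):=\int_{1/5}^1\frac{c(u)w(u)}{u(1-u)}\,{\rm d}u\le1.35 .
\end{equation}
Write $w(\frakp)=\sum w(u_q)$, where the sum is over the primes $q\mid n_\frakp$ with $z\le q<D^{1-\varepsilon}$. By \eqref{S1}, \eqref{S2} and Mertens' theorem,
$$
\sum_{\frakp\in\mathscr S_m(z)}(1-w(\frakp))\ge\{\log4-1.35+o(1)\}\,\Xi_m\ge0.03\,\Xi_m .
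$$
The sets $\mathscr S_m(z)$ are disjoint, because $m$ is the product of the primes below $z$ that divide $n_\frakp/t$. By \eqref{msum}, their union contains at least
\begin{equation}\label{count}
\{0.06+o(1)\}\frac{g}{1-\theta}\,\frac{C_{A,t}\,x}{(\log x)^2}\,\frac{(\log\log x)^k}{k!}
\end{equation}
primes with $w(\frakp)<1$.

Let $U=2g/(4g-1)\le2/3$. We discard those $\frakp$ for which $\ell^2\mid n_\frakp$ for some $\ell$ with $(\log x)^5<\ell<D^U$. By Lemma \ref{lines} and Theorem \ref{cheb}, their number is
$$
\ll\sum_{(\log x)^5<\ell<D^U}\Big(\frac{x}{\ell^2}+\ell^{4g-2}x^\theta(\log x)^3\Big)\ll\frac{x}{(\log x)^5},
$$
which does not affect \eqref{count}.

For each remaining prime we have $n_\frakp=tmn$, where $\Omega(m)=k$. The integer $n$ has no prime factor below $z$ and no repeated prime factor below $D^U$. Also
\begin{equation}\label{size}
\frac{\log n}{\log D}\le\frac{2g^2}{1-\theta}+O(\varepsilon).
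\end{equation}
Note that $n$ has $O(1)$ prime factors, and those with $q\ge D^{1-\varepsilon}$ satisfy $1-u_q\le\varepsilon$. It remains to choose $w$ in each of the three cases, and then to take $\varepsilon$ small enough.

(i) Take $w(u)=(1-u)/1.3$. Then
$$J(w)=\frac{\log5+\frac15\log2}{1.3}<1.345,$$
so \eqref{Jw} holds. If $w(\frakp)<1$, then by \eqref{size},
$$
\omega(n)=\sum_{q\mid n}u_q+\sum_{q\mid n}(1-u_q)\le\frac{2g^2}{1-\theta}+1.3+O(\varepsilon).
$$

(ii) Take $w(u)=\max(0,1-u/U)/0.65$. Since $U\le2/3$,
$$
J(w)\le\frac1{0.65}\Big\{\log\frac{10}3-\frac12\log\frac{12}5+\frac15\Big(\log2-\frac12\log\frac43\Big)\Big\}<1.348 .
$$
If $w(\frakp)<1$, then
$$
\Omega(n)\le\frac{\log n}{U\log D}+\sum_{q\mid n,\ q<D^U}\Big(1-\frac{u_q}U\Big)\le\frac{g(4g-1)}{1-\theta}+0.65+O(\varepsilon).
$$

(iii) Here $D=x^{(1-\varepsilon)/4}$ and $U=2/3$. By Hasse's bound, a given integer equals $n_\frakp$ for $O(x^{1/2})$ primes $\frakp\in\Pi$. There are $O(x/D^{2.01})$ integers up to $2x$ divisible by the fourth power of a prime $q>D^{0.67}$. So, after discarding a further $O(x^{3/2}/D^{2.01})=O(x^{0.999})$ primes $\frakp$, we may assume that every such $q$ divides $n$ at most three times. Take
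$$
w(u)=\begin{cases}(1-u)/1.99&\text{if }u<0.66,\\ 1&\text{if }0.66\le u\le0.67,\\ 3(1-u)/1.99&\text{if }u>0.67.\end{cases}
$$
Then
$$
J(w)\le\frac{\log\frac{10}3+\frac15\log2+3\log\frac32}{1.99}+\frac{0.01}{0.67\cdot0.33}<1.34 .
$$
If $w(\frakp)<1$, then no prime factor $q$ of $n$ has $0.66\le u_q\le0.67$. Hence
$$
\Omega(n)=\frac{\log n}{\log D}+\sum_{q^a\| n}a(1-u_q)\le4+1.99+O(\varepsilon)<6 .
$$
This proves all three parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $k=0$. If $\frakp\in\Pi$ and $n_\frakp/t$ is prime, then $\frakp\in\mathscr S_1(D^{1/3})$, since $n_\frakp\gg x^g$. By \eqref{S3}, the number of such $\frakp$ is at most
$$
\bigg(\frac{4g}{(1-\theta)(1-\varepsilon)}+o(1)\bigg)\frac{C_{A,t}X}{\log x}.
$$
We sum this over dyadic intervals, add the $O(x^{1/2})$ primes of degree greater than one, and let $\varepsilon\to0$.
\end{proof}

\end{document}
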